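\documentclass[11pt,reqno]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\esup{\operatornamewithlimits{ess\,sup}}
\def\Mpl{\mathcal{M}^+}
\def\F{\mathcal{F}}
\allowdisplaybreaks

\begin{document}

\title[Hardy and Copson operators: a proof by two partitions]
{Weighted inequalities involving Hardy and Copson operators: a proof by two partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Gogatishvili, Pick and
\"Unver that describes the embeddings of weighted Copson spaces into weighted
Ces\`aro spaces. Each of the two outer weights determines a partition of the
half-line. The cells of the common refinement fall into two classes, and on each
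class the embedding follows from H\"older's inequality. No weighted Hardy
inequality and no integration by parts is needed, and the seven ranges of
parameters are treated together. We also show that two of the original estimates
of the best constant need an additional boundary term when the outer weight of the
Copson space is integrable.
\end{abstract}

\maketitle

\section{Introduction}

In 1970, Boas \cite{Bo} compared the integrals $\int_0^t f$ and $\int_t^\infty f$
in Lebesgue spaces with power weights. With general weights and exponents, the
question becomes that of embedding a weighted Copson space into a weighted
Ces\`aro space, and it is closely tied to the multiplier problems studied in
\cite{Be96,Gr}. After one of the four weights has been absorbed into the function
(see \cite[Section~1]{GPU}), one has to decide when
\begin{equation}\label{main}
\bigg(\int_0^\infty\bigg(\int_0^t f^r v\bigg)^{\frac qr}u(t)\,dt\bigg)^{\frac1q}
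\le C\bigg(\int_0^\infty\bigg(\int_t^\infty f\bigg)^{p}w(t)\,dt\bigg)^{\frac1p}
\end{equation}
holds on the set $\Mpl$ of nonnegative measurable functions on $(0,\infty)$. Here
$0<r\le1$, $0<p,q<\infty$, and $u,v,w$ are \emph{weights}, meaning measurable
functions that are positive and finite almost everywhere.

Carro, Gogatishvili, Mart\'{\i}n and Pick \cite{CGMP} treated $r=1\le q$ in
connection with spaces defined by $f^{**}-f^*$, and Gogatishvili, Mustafayev and
\"Unver \cite{GMU} treated $r\le q$. Both papers rely on duality. The full answer
is due to Gogatishvili, Pick and \"Unver \cite{GPU}. They discretize $w$ and reduce
\eqref{main} to a discrete Hardy inequality and a family of local Hardy
inequalities, for which they quote the known criteria \cite{Be91,Gr,SS}. Most of
their proof then goes into converting the resulting sums into integrals, case by
case, by repeated integration and summation by parts. The same scheme was refined
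in \cite{GU} for embeddings between two Ces\`aro spaces, and the theorem was
applied to local Morrey-type spaces in \cite{GSU}. We know of no other proof that
covers all parameters.

The proof given here rests on two observations. The first is that $u$ should be
discretized as well as $w$. Both sides of \eqref{main} then become mixed norms,
over two different partitions into intervals. Sort the cells of the common
refinement according to which partition is the first to complete its next
interval. An interval of one partition contains at most two cells of the first
class, and an interval of the other contains at most two cells of the second. On
each class the partitions are therefore essentially nested, and H\"older's
inequality gives the upper bound. The second observation is that the integrals in
the criteria need not be decomposed to obtain the lower bound. One testing lemma
bounds them by norms of restrictions of the operator, and these norms are
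subadditive. The seven cases of the theorem merely record which of three H\"older
exponents are infinite.

Several ingredients are borrowed. The block form of the norms and
Lemma~\ref{L:geom} are standard \cite{GHS,Gr,GP}. Multipliers between mixed-norm
sequence spaces built on two different families of intervals were determined, for
exponents at least one, by Blasco and Zaragoza-Berzosa \cite{BZ}; this is the
closest relative of our use of cells. A division of indices into two classes also
occurs in the discretization of quasiconcave functions \cite{GP}.
Lemma~\ref{L:test} is an abstract form of the usual necessity argument for Hardy's
inequality. The device of moving the nodes $y_k$ within their intervals, used in
Proposition~\ref{P:lower}(d), comes from \cite{GPU}. No result of these papers is
assumed below.

Section~\ref{S:main} contains the statements and Section~\ref{S:back} the
elementary tools. The upper and lower bounds are proved in Section~\ref{S:disc},
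and the theorems are read off from them in Section~\ref{S:proofs}.

The constants implicit in $\lesssim$ and $\approx$ depend only on the exponents.
As in \cite{GPU}, $1/\infty=0$ and $0\cdot\infty=0$. All sequences are
nonnegative, and $\|\cdot\|_a$ is the quasinorm of $\ell^a$. References to
\cite{GPU} are to its arXiv version.

\section{Main results}\label{S:main}

Throughout, $C\in[0,\infty]$ is the best constant in \eqref{main}. Put
\[
V_r(y,z)=\bigg(\int_y^z v^{\frac1{1-r}}\bigg)^{\frac{1-r}r}\quad(r<1),
\qquad V_1(y,z)=\esup_{(y,z)}v,
\]
\[
U(t)=\int_t^\infty u,\qquad V(t)=V_r(0,t),\qquad W(t)=\int_0^t w,
\]
and define $s,\rho,\sigma\in(0,\infty]$ by
\[
\frac1s=\Big(\frac1q-\frac1p\Big)_+,\qquad
\frac1\rho=\Big(\frac1r-\frac1p\Big)_+,\qquad
\frac1\sigma=\Big(\frac1q-1\Big)_+.
\]
We assume that $W(t)<\infty$ for $t<\infty$. This is implicit in \cite{GPU}, where
a discretizing sequence of $W$ is used, and it cannot be dropped
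(Remark~\ref{R:W}).

The following are the quantities of \cite{GPU}. Each is used only when the
exponents occurring in it are finite. Since $V$ is left-continuous, the suprema
agree with the essential suprema written there.
\begin{align*}
C_1&=\sup_{x>0}W(x)^{-\frac1p}U(x)^{\frac1q}V(x),\\
C_2&=\sup_{x>0}W(x)^{-\frac1p}\bigg(\int_0^xU^\sigma uV^\sigma\bigg)^{\frac1\sigma},\\
C_3&=\sup_{x>0}U(x)^{\frac1q}\bigg(\int_0^xW^{-\frac\rho r}wV^\rho\bigg)^{\frac1\rho},\\
C_4&=\bigg(\int_0^\infty U(t)^{\frac sp}u(t)\sup_{0<y<t}W(y)^{-\frac sp}V(y)^s\,dt\bigg)^{\frac1s},\\
C_5&=\bigg(\int_0^\infty W(x)^{-\frac sq}w(x)
 \bigg(\int_0^x\Big(\int_t^xu\Big)^{\sigma}u(t)V(t)^\sigma dt\bigg)^{\frac s\sigma}dx\bigg)^{\frac1s}\\
 &\qquad+W(\infty)^{-\frac1p}\bigg(\int_0^\infty U^\sigma uV^\sigma\bigg)^{\frac1\sigma},\\
C_6&=\bigg(\int_0^\infty W^{-2}wG\bigg)^{\frac1s},\quad
 G(x)=\sup_{0<y<x}W(y)\bigg(\int_y^xU^{\frac sp}u\bigg)
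 \bigg(\int_0^yW^{-\frac\rho r}wV^\rho\bigg)^{\frac s\rho},\\
C_7&=\bigg(\int_0^\infty W(x)^{-\frac sq}w(x)\sup_{0<t<x}U(t)^{\frac sq}V(t)^s\,dx\bigg)^{\frac1s}
 +W(\infty)^{-\frac1p}\sup_{t>0}U(t)^{\frac1q}V(t).
\end{align*}
We also set
\[
C_6^*=C_6+W(\infty)^{-\frac1s}G(\infty)^{\frac1s},
\]
so that $C_6^*=C_6$ if $W(\infty)=\infty$.

\begin{thm}[cf.\ {\cite[Theorem~2.1]{GPU}}]\label{T:main}
Let $0<r\le1$ and $0<p,q<\infty$, and let $E$ be given by the table
\[
\begin{array}{lll}
\textup{(i)}&p\le r,\ 1\le q&E=C_1,\\
\textup{(ii)}&p\le r,\ p\le q<1&E=C_1+C_2,\\
\textup{(iii)}&r<p\le q,\ 1\le q&E=C_1+C_3,\\
\textup{(iv)}&r<p\le q<1&E=C_1+C_2+C_3,\\
\textup{(v)}&q<p\le r&E=C_4+C_5,\\
\textup{(vi)}&q<p,\ q<1,\ r<p\qquad&E=C_5+C_6,\\
\textup{(vii)}&1\le q<p&E=C_6+C_7.
\end{array}
\]
Then \eqref{main} holds with a finite constant for all $f\in\Mpl$ if and only if
$E<\infty$. Moreover, $C\approx E$ in \textup{(i)--(v)}, $C\approx C_5+C_6^*$ in
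\textup{(vi)}, and $C\approx C_6^*+C_7$ in \textup{(vii)}.
\end{thm}

The second theorem of \cite{GPU}, stated there for $p<1$, comes at no extra cost.

\begin{thm}[cf.\ {\cite[Theorem~2.2]{GPU}}]\label{T:second}
If $0<r\le q<p\le1$, then $C\approx\mathcal C_5+\mathcal C_6$, where $\mathcal C_5$
is $C_5$ with $\int_t^xu$ replaced by $U(t)$, and
\[
\mathcal C_6=\bigg(\int_0^\infty U(t)^{\frac sp}u(t)
\bigg(\int_0^tW^{-\frac\rho r}wV^\rho\bigg)^{\frac s\rho}dt\bigg)^{\frac1s}.
\]
\end{thm}

In \cite{GPU} the estimates in (vi) and (vii) are stated with $C_6$ in place of
$C_6^*$. For integrable $w$ the change is necessary, except in one subcase.

\begin{prop}\label{P:boundary}
In case \textup{(vi)}, and in case \textup{(vii)} with $q>r$, the ratio $C/E$ is
unbounded over weights with $W(\infty)=1$. In case \textup{(vii)} with $q=r=1$ one
has $C\approx E$ for all weights.
\end{prop}

\begin{rem}\label{R:W}
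Let $p=2$, $q=r=1$ and $u(t)=e^{-t}$. Let $w=1$, $v(t)=-\log(1-t)$ on $(0,1)$, and
$w(t)=1/(t-1)$, $v=1$ on $(1,\infty)$, so that $W=\infty$ on $(1,\infty)$. Unit
masses placed just to the left of $1$ show that $C=\infty$. Yet $C_6+C_7<\infty$,
because $\int_0^1t^{-2}V(t)^2dt<\infty$.
\end{rem}

\section{Background material}\label{S:back}

For $f\in\Mpl$ write
\[
Hf(t)=\bigg(\int_0^tf^rv\bigg)^{\frac1r},\quad
\|f\|_Y=\bigg(\int_0^\infty(Hf)^qu\bigg)^{\frac1q},\quad
\|f\|_X=\bigg(\int_0^\infty\Big(\int_t^\infty f\Big)^pw(t)\,dt\bigg)^{\frac1p},
\]
so that \eqref{main} reads $\|f\|_Y\le C\|f\|_X$. We use H\"older's inequality and
its converse in the forms
\begin{gather}
\sup_{\|\alpha\|_a\le1}\|\alpha_k\xi_k\|_b=\|\xi\|_c,
\qquad 0<a,b<\infty,\quad \frac1c=\Big(\frac1b-\frac1a\Big)_+,\label{holder}\\
\sup\bigg\{\Big(\int_y^zg^rv\Big)^{\frac1r}:g\in\Mpl,\ \int_y^zg\le1\bigg\}=V_r(y,z).
\label{holderV}
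\end{gather}
Finitely supported $\alpha$ suffice in \eqref{holder}. The pairs $(a,b)=(p,q)$,
$(p,r)$, $(1,q)$ give $c=s$, $\rho$, $\sigma$, respectively.

If $\int g\le1$ and $g$ vanishes outside $(0,x)$, then $\|g\|_X\le W(x)^{1/p}$ and
$\|g\|_Y\ge U(x)^{1/q}Hg(x)$. By \eqref{holderV},
\begin{equation}\label{C1}
C_1\le C.
\end{equation}
Suppose that $U$ or $V$ is infinite at a point of $(0,\infty)$, and hence on an
interval. Then $C=\infty$ by \eqref{C1}. The quantities $C_1$, $C_4$, $C_6$,
$\mathcal C_6$ are infinite too, and every criterion above contains one of them.
So we assume from now on that $U$ and $V$ are finite on $(0,\infty)$.

\begin{lem}\label{L:geom}
If $\delta,\theta\in(0,\infty)$ and $0<a\le\infty$, then
\[
\Big\|2^{-k\delta}\Big(\sum_{i\le k}\xi_i^\theta\Big)^{\frac1\theta}\Big\|_a
\approx\|2^{-k\delta}\xi_k\|_a,\qquad
\Big\|2^{k\delta}\Big(\sum_{i\ge k}\xi_i^\theta\Big)^{\frac1\theta}\Big\|_a
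\approx\|2^{k\delta}\xi_k\|_a,
\]
where $k$ runs over $\mathbb Z$. In the first relation $k$ may also be restricted
to $k\le n$.
\end{lem}

\begin{proof}
Only $\lesssim$ needs proof. With $\zeta_i=2^{-i\delta}\xi_i$, the $k$th term on
the left of the first relation is
\[
\Big(\sum_{l\ge0}2^{-l\delta\theta}\zeta_{k-l}^\theta\Big)^{\frac1\theta}
\lesssim\sup_{l\ge0}2^{-\frac{l\delta}2}\zeta_{k-l}
\le\big\|\{2^{-\frac{l\delta}2}\zeta_{k-l}\}_{l\ge0}\big\|_a.
\]
Take the $\ell^a$ quasinorm in $k$. The second relation follows by reflection.
\end{proof}

A non-decreasing function $\varphi\ge0$ on $(0,\infty)$ is extended by
$\varphi(0)=0$ and $\varphi(\infty)=\lim_{t\to\infty}\varphi(t)$. For such
$\varphi$, and $q\le a\le\infty$, put
\begin{align*}
[\varphi]_a&=\bigg(\int_0^\infty U^{\frac aq-1}u\varphi^a\bigg)^{\frac1a},&
\langle\varphi\rangle&=\bigg(\int_0^\infty W^{-\frac sp-1}w\varphi^s\bigg)^{\frac1s}
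+W(\infty)^{-\frac1p}\varphi(\infty).
\end{align*}
For infinite exponents these mean $[\varphi]_\infty=\sup U^{1/q}\varphi$ and, if
$s=\infty$, $\langle\varphi\rangle=\sup W^{-1/p}\varphi$.

Let $x(\tau)$ be the inverse of $W$ for $0<\tau<W(\infty)$, and $x(\tau)=\infty$
for larger $\tau$. Let $t(\eta)$ be the inverse of $U$ for $0<\eta<U(0)$, and
$t(\eta)=0$ for larger $\eta$. For $j,k\in\mathbb Z$ set
\[
x_k=x(2^k),\quad I_k=(x_{k-1},x_k]\cap(0,\infty),\qquad
t_j=t(2^{-j}),\quad J_j=(t_{j-1},t_j].
\]
Both $\{I_k\}$ and $\{J_j\}$ are partitions of $(0,\infty)$, possibly with empty
members. We have $2^{k-1}<W\le2^k$ on $I_k$. Also $W(x_k)=2^k$ if $x_k<\infty$, and
$U(t_j)=2^{-j}$ if $t_j>0$.

\begin{lem}\label{L:block}
For $\varphi$ and $a$ as above, $\delta>0$ and $f\in\Mpl$,
\begin{gather}
\int_0^\infty W^{-\delta-1}w\varphi+W(\infty)^{-\delta}\varphi(\infty)
\approx\sum_k2^{-k\delta}\varphi(x_k),\label{condW}\\
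\langle\varphi\rangle\approx\|2^{-\frac kp}\varphi(x_k)\|_s,\qquad
[\varphi]_a\approx\|2^{-\frac jq}\varphi(t_j)\|_a,\label{cond}\\
\|f\|_X\approx\Big\|2^{\frac kp}\int_{x_{k-1}}^\infty f\Big\|_p
\approx\Big\|2^{\frac kp}\int_{I_k}f\Big\|_p,\qquad
\|f\|_Y\approx\Big\|2^{-\frac jq}\Big(\int_{J_j}f^rv\Big)^{\frac1r}\Big\|_q.
\label{block}
\end{gather}
The relation for $[\varphi]_a$ remains true if $u$ is replaced by $u\chi_{(0,x)}$,
with $U$ and $t_j$ changed accordingly.
\end{lem}

\begin{proof}
The substitutions $\tau=W(x)$ and $\eta=U(t)$ give
\begin{gather*}
\int_0^\infty W^{-\delta-1}w\varphi+\frac{\varphi(\infty)}{\delta W(\infty)^{\delta}}
=\int_0^\infty\tau^{-\delta-1}\varphi(x(\tau))\,d\tau,\\
[\varphi]_a^a=\int_0^\infty\eta^{\frac aq-1}\varphi(t(\eta))^a\,d\eta,\qquad
\|f\|_X^p=\int_0^\infty\Big(\int_{x(\tau)}^\infty f\Big)^pd\tau .
\end{gather*}
The second identity also holds for the truncated weight. Each integrand on the
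right is a power times a monotone function, so the integral is comparable to the
corresponding dyadic sum. The same applies to suprema. This gives \eqref{condW},
\eqref{cond} and the first relation in \eqref{block}. The other two follow from
Lemma~\ref{L:geom}, since $\|f\|_Y=[Hf]_q$.
\end{proof}

By \eqref{block} and Lemma~\ref{L:geom}, if $g_k\in\Mpl$ vanishes on
$(x_k,\infty)$ and $\int g_k\le1$, then
\begin{equation}\label{atoms}
\Big\|\sum_k2^{-\frac kp}\alpha_kg_k\Big\|_X
\lesssim\Big\|2^{\frac kp}\sum_{i\ge k}2^{-\frac ip}\alpha_i\Big\|_p
\lesssim\|\alpha\|_p .
\end{equation}

\section{Discretization}\label{S:disc}

All the criteria are built from three non-decreasing functions:
\begin{gather*}
\Phi(t)=\bigg(\int_0^tW^{-\frac\rho p-1}wV^\rho\bigg)^{\frac1\rho},\\
A(x)=\bigg(\int_0^xU^\sigma uV^\sigma\bigg)^{\frac1\sigma},\qquad
B(x)=\bigg(\int_0^x\Big(\int_t^xu\Big)^\sigma u(t)V(t)^\sigma dt\bigg)^{\frac1\sigma}.
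\end{gather*}
If $\rho=\infty$, then $\Phi(t)=\sup_{(0,t)}W^{-1/p}V$. If $\sigma=\infty$, then
$A(x)=\sup_{(0,x)}U^{1/q}V$ and $B(x)=\sup_{0<t<x}(\int_t^xu)^{1/q}V(t)$. For
finite exponents we have $s/p+1=s/q$, $\rho/p+1=\rho/r$ and $\sigma+1=\sigma/q$.
In particular, $B(x)$ is $[V]_\sigma$ computed for the weight $u\chi_{(0,x)}$.

Let $\Phi_*$ be the step function equal to $\Phi(x_{k-1})$ on $I_k$. Then
$\Phi_*\le\Phi$ and $B\le A$.

\begin{prop}\label{P:upper}
For all parameters, $C\lesssim[\Phi_*]_s+\langle B\rangle$.
\end{prop}

\begin{proof}
We first note that
\begin{equation}\label{two}
\big\|\{2^{-\frac kp}V(x_k)\}_{k:\,x_{k+1}<t}\big\|_\rho\lesssim\Phi_*(t),\qquad
\big\|\{2^{-\frac jq}V(t_j)\}_{j:\,t_{j+1}\le x}\big\|_\sigma\lesssim B(x).
\end{equation}
Indeed, if $x_{k+1}<t$, then $I_{k+1}$ lies to the left of the interval $I_n$
containing $t$. On $I_{k+1}$ we have $V\ge V(x_k)$, while $W$ grows from $2^k$ to
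$2^{k+1}$. Likewise, if $0<t_j$ and $t_{j+1}\le x$, then $J_{j+1}\subset(0,x]$,
$V\ge V(t_j)$ on $J_{j+1}$, and $\int_{J_{j+1}}u=2^{-j-1}$. Terms with $t_j=0$
vanish. Splitting the integrals or suprema that define $\Phi$ and $B$ over these
intervals gives \eqref{two}.

Call a nonempty set $I_k\cap J_j$ a \emph{cell}. For a cell, $t_{j-1}<x_k$ and
$x_{k-1}<t_j$. We distinguish two classes.
\begin{itemize}
\item \emph{First class:} $x_{k+1}<t_{j+1}$. Then $x_k\in J_j\cup J_{j+1}$, so each
$I_k$ contains at most two such cells.
\item \emph{Second class:} $t_{j+1}\le x_{k+1}$. Then $t_j\in I_k\cup I_{k+1}$, so
each $J_j$ contains at most two such cells.
\end{itemize}
Write $\sum'$ and $\sum''$ for sums over the two classes, and split $f=f_1+f_2$
accordingly. Put $m_{jk}=\int_{I_k\cap J_j}f$ and $m_k=\int_{I_k}f=\sum_jm_{jk}$.
By \eqref{holderV},
\[
\int_{I_k\cap J_j}f^rv\le\min\{V(x_k),V(t_j)\}^r\,m_{jk}^r .
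\]

For the first class, \eqref{holder} and \eqref{two} give
\[
\Big(\int_{J_j}f_1^rv\Big)^{\frac1r}
\le\Big(\sideset{}{'}\sum_kV(x_k)^rm_{jk}^r\Big)^{\frac1r}
\lesssim\Phi_*(t_{j+1})\Big(\sideset{}{'}\sum_k2^km_{jk}^p\Big)^{\frac1p}.
\]
Insert this in \eqref{block} and apply \eqref{holder} in $j$. Since each $k$ occurs
at most twice,
\[
\|f_1\|_Y\lesssim\|2^{-\frac jq}\Phi_*(t_{j+1})\|_s
\Big(\sideset{}{'}\sum_{j,k}2^km_{jk}^p\Big)^{\frac1p}
\lesssim[\Phi_*]_s\,\|2^{\frac kp}m_k\|_p\approx[\Phi_*]_s\|f\|_X .
\]
In the second class each $j$ occurs at most twice. Using \eqref{block}, then
\eqref{holder} in $j$ together with \eqref{two}, and finally \eqref{holder} in $k$,
we get
\[
\|f_2\|_Y^q\lesssim\sideset{}{''}\sum_{j,k}2^{-j}V(t_j)^qm_{jk}^q
\lesssim\sum_kB(x_{k+1})^qm_k^q
\lesssim\langle B\rangle^q\|f\|_X^q .
\]
As $\|f\|_Y\lesssim\|f_1\|_Y+\|f_2\|_Y$, the proof is complete.
\end{proof}

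We turn to lower bounds. Let $0<a<\infty$. Call a nonempty set $\F\subset\Mpl$
\emph{$a$-stable} if $\max_j\lambda_jg_j\in\F$ for every finite family $g_j\in\F$
and all $\lambda$ with $\|\lambda\|_a\le1$. Put $\psi_\F(t)=\sup_{g\in\F}Hg(t)$.

\begin{lem}\label{L:test}
If $\F$ is $a$-stable and $1/c=(1/q-1/a)_+$, then
$[\psi_\F]_c\lesssim\sup_{g\in\F}\|g\|_Y$. The same holds with $u\chi_{(0,x)}$ in
place of $u$ on both sides.
\end{lem}

\begin{proof}
For $g=\max_j\lambda_jg_j$, \eqref{cond} gives
\[
\|\lambda_j2^{-\frac jq}Hg_j(t_j)\|_q\le\|2^{-\frac jq}Hg(t_j)\|_q\approx\|g\|_Y .
\]
Take the supremum over the $g_j$ and then over $\lambda$. By \eqref{holder}, the
left side becomes $\|2^{-j/q}\psi_\F(t_j)\|_c\approx[\psi_\F]_c$.
\end{proof}

When $q<p$, let $\nu$ be the measure with density $U^{s/p}u$. Thus
$[\varphi]_s^s=\int\varphi^s\,d\nu$ and, if also $r<p$,
$G(x)=\sup_{0<y<x}W(y)\nu(y,x)\Phi(y)^s$.

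\begin{prop}\label{P:lower}
The following estimates hold:
\begin{enumerate}
\item[(a)] $\langle B\rangle\lesssim C$ for all parameters;
\item[(b)] $\langle A\rangle\lesssim C$ if $q\ge\min\{p,r\}$;
\item[(c)] $[\Phi]_s\lesssim C$ if $p\le\max\{q,1\}$;
\item[(d)] $[\Phi_*]_s\lesssim C_6^*\lesssim C$ if $p>\max\{q,r\}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mathcal B=\{g\in\Mpl:\int g\le1\}$. For an interval $S$ put
\[
\beta(S)=\sup_{g\in\mathcal B}\Big(\int_S(Hg)^qu\Big)^{\frac1q},\qquad
\gamma(S)=\sup_{g\in\mathcal B}\|g\chi_S\|_Y .
\]

(a) The set $\mathcal B$ is $1$-stable, and $\psi_{\mathcal B}=V$ by
\eqref{holderV}. Lemma~\ref{L:test} for the weight $u\chi_{(0,x_k)}$ gives
\[
B(x_k)\lesssim\beta((0,x_k))\le\Big(\sum_{i\le k}\beta(I_i)^q\Big)^{\frac1q}.
\]
Hence $\langle B\rangle\lesssim\|2^{-k/p}\beta(I_k)\|_s$ by \eqref{cond} and
Lemma~\ref{L:geom}. Now let $\|\alpha\|_p\le1$, let $g_k\in\mathcal B$ vanish on
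$(x_k,\infty)$, and put $f=\sum_k2^{-k/p}\alpha_kg_k$. By \eqref{atoms},
\[
\sum_k2^{-\frac{kq}p}\alpha_k^q\int_{I_k}(Hg_k)^qu\le\|f\|_Y^q\lesssim C^q .
\]
The restriction on the support of $g_k$ does not affect $\beta(I_k)$. Taking
suprema over the $g_k$ and $\alpha$, we obtain
$\|2^{-k/p}\beta(I_k)\|_s\lesssim C$.

(b) If the functions $h_i$ have disjoint supports, then
$(H\sum h_i)^r=\sum(Hh_i)^r$. Consequently, with $\theta=\min\{q,r\}$,
\begin{equation}\label{disj}
\Big\|\sum h_i\Big\|_Y^\theta\le\sum\|h_i\|_Y^\theta,\qquad\text{and}\qquad
\Big\|\sum h_i\Big\|_Y^q\ge\sum\|h_i\|_Y^q\quad\text{if }q\ge r.
\end{equation}
The set $\F=\{g\chi_{(0,x_k)}:g\in\mathcal B\}$ is $1$-stable, and $\psi_\F=V$ on
$(0,x_k)$. By Lemma~\ref{L:test} and \eqref{disj},
\[
A(x_k)\lesssim\gamma((0,x_k))\le\Big(\sum_{i\le k}\gamma(I_i)^\theta\Big)^{\frac1\theta},
\]
so $\langle A\rangle\lesssim\|2^{-k/p}\gamma(I_k)\|_s$. Take $f$ as in (a), with
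$g_k$ vanishing outside $I_k$. If $q\ge r$, then \eqref{disj} gives
$\sum_k2^{-kq/p}\alpha_k^q\|g_k\|_Y^q\lesssim C^q$, whence
$\|2^{-k/p}\gamma(I_k)\|_s\lesssim C$. If $q\ge p$, then $s=\infty$, and the same
conclusion follows from sums $f$ with a single term.

(c) Choose any point $y_k$ in each nonempty $I_k$. By \eqref{holderV}, there are
$e_k\in\mathcal B$, vanishing outside $(y_{k-1},y_k)$, with
$(\int e_k^rv)^{1/r}\ge\frac12V_r(y_{k-1},y_k)$. The set
\[
\F=\Big\{\sum_k2^{-\frac kp}\alpha_ke_k:\|\alpha\|_p\le1\Big\}
\]
is $p$-stable, because the $e_k$ have disjoint supports. By \eqref{atoms},
$\|g\|_X\lesssim1$ on $\F$. Furthermore,
\begin{equation}\label{psi}
\psi_\F(y_k)\gtrsim\big\|\{2^{-\frac ip}V_r(y_{i-1},y_i)\}_{i\le k}\big\|_\rho
\gtrsim\big\|\{2^{-\frac ip}V(y_i)\}_{i\le k}\big\|_\rho\gtrsim\Phi(y_k).
\end{equation}
The first step is \eqref{holder}. The second is Lemma~\ref{L:geom}, as
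$V(y_i)^r\le\sum_{n\le i}V_r(y_{n-1},y_n)^r$ by \eqref{holderV}. The third holds
because $2^{i-2}\le W\le2^i$ and $V\le V(y_i)$ on $(y_{i-1},y_i]$.

Let $\mathcal X=\{g\in\Mpl:\|g\|_X\le1\}$. Any $t>0$ can be taken as one of the
$y_k$, so \eqref{psi} shows that $\Phi\lesssim\psi_{\mathcal X}$. Since
$U(t)^{1/q}Hg(t)\le\|g\|_Y$, it follows that, for all parameters,
\begin{equation}\label{weak}
[\Phi]_\infty\lesssim C.
\end{equation}
This is (c) for $p\le q$. If $p\le1$, then $\|\cdot\|_X^p$ is subadditive. Hence
$\mathcal X$ is $p$-stable, and Lemma~\ref{L:test} gives (c).

(d) By \eqref{condW}, $(C_6^*)^s\approx\sum_k2^{-k}G(x_k)$. If $I_k$ is nonempty,
the choice $y=x_{k-1}$ in the definition of $G$ gives
\begin{equation}\label{term}
\int_{I_k}\Phi_*^s\,d\nu=\nu(I_k)\Phi(x_{k-1})^s\le2^{1-k}G(x_k).
\end{equation}
Summing over $k$ proves the first inequality.

For the second, put $\mu_k=\sup_{y\in I_k}\nu(y,x_k)\Phi(y)^s$, with $\mu_k=0$ if
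$I_k$ is empty. Let $y\in I_i$ and $i\le k$. Cut $(y,x_k)$ at the points $x_n$.
Since $\Phi$ is non-decreasing, we get
$\nu(y,x_k)\Phi(y)^s\le\sum_{n=i}^k\mu_n$. As $W(y)\le2^i$, this yields
$G(x_k)\le\sum_{n\le k}2^n\mu_n$, and therefore $(C_6^*)^s\lesssim\sum_n\mu_n$.
For any choice of $y_k\in I_k$, \eqref{psi} and Lemma~\ref{L:test} give
\[
\sum_k\nu(y_k,x_k)\Phi(y_k)^s\lesssim\int_0^\infty\psi_\F^s\,d\nu
=[\psi_\F]_s^s\lesssim C^s .
\]
Taking the supremum over the $y_k$, we obtain $\sum_k\mu_k\lesssim C^s$.
\end{proof}

\section{Proofs of the main results}\label{S:proofs}

\begin{proof}[Proof of Theorems~\ref{T:main} and~\ref{T:second}]
Recall that $\Phi_*\le\Phi$ and $B\le A$. Propositions~\ref{P:upper}
and~\ref{P:lower} show that $C\approx P+Q$, where $P$ is either of $[\Phi]_s$,
$C_6^*$ and $Q$ is either of $\langle A\rangle$, $\langle B\rangle$, provided that
the corresponding part of Proposition~\ref{P:lower} applies. We choose as follows:
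\[
\begin{array}{l|l|l}
\text{case}&P&Q\\ \hline
\text{(i)}&[\Phi]_s=C_1&\langle A\rangle=C_1\\
\text{(ii)}&[\Phi]_s=C_1&\langle A\rangle=C_2\\
\text{(iii)}&[\Phi]_s=C_3&\langle A\rangle=C_1\\
\text{(iv)}&[\Phi]_s=C_3&\langle A\rangle=C_2\\
\text{(v)}&[\Phi]_s=C_4&\langle B\rangle=C_5\\
\text{(vi)}&C_6^*&\langle B\rangle=C_5\\
\text{(vii)}&C_6^*&\langle A\rangle=C_7\\
\text{Theorem~\ref{T:second}}&[\Phi]_s=\mathcal C_6&\langle A\rangle=\mathcal C_5
\end{array}
\]
Each equality holds by definition, after an interchange of two suprema where $C_1$
appears. In (iv) the term $C_1$ may be added, by \eqref{C1}. This proves all the
estimates of $C$.

It remains to show that $E<\infty$ implies $C<\infty$ in (vi) and (vii), where $E$
contains $C_6$ rather than $C_6^*$. We have $\langle B\rangle\le E$, so by
Proposition~\ref{P:upper} it suffices to prove $[\Phi_*]_s<\infty$. If
$x_{k+1}<\infty$, the right side of \eqref{term} is at most
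$4\int_{I_{k+1}}W^{-2}wG$, and these integrals add up to at most $C_6^s$. At most
two nonempty intervals $I_k$ remain. Each contributes the finite amount
$\nu(I_k)\Phi(x_{k-1})^s$, because $U$ is finite and $C_6<\infty$ forces $G$, and
hence $\Phi$, to be finite on $(0,\infty)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:boundary}]
Let $0<\varepsilon<1$ and $\eta>0$. Take $w(t)=e^{-t}$ and $u(t)=\eta e^{-\eta t}$,
and choose $v$ so that $V=W^{1/p+\varepsilon}$. Explicitly, $v=V$ if $r=1$, and
$v=((V^{r/(1-r)})')^{1-r}$ if $r<1$. Then
$\Phi=(\varepsilon\rho)^{-1/\rho}W^\varepsilon$, and \eqref{weak} gives
\[
\liminf_{\eta\to0}C\gtrsim\varepsilon^{-\frac1\rho}.
\]
On the other hand, $U\le1$ and $\int_0^xu\le\omega(x):=\min\{1,\eta x\}$. Hence
\[
G\le\omega W\Phi^s,\qquad B\le\omega^{\frac1q}V,\qquad A\le V\le1 .
\]
Since $\int_0^\infty W^{\varepsilon s-1}w=1/(\varepsilon s)$, dominated convergence
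shows that $C_6\to0$ as $\eta\to0$, and that $\limsup C_5\le1$ in case (vi). In
case (vii) we have $C_7\le(\varepsilon s)^{-1/s}+1$, and $q>r$ means $s>\rho$.
Letting $\varepsilon\to0$ proves the first assertion.

If $q=r=1$, then $s=\rho$, and Fubini's theorem gives
$[\Phi]_s^s=\frac1s\int_0^\infty W^{-s}wU^sV^s\le C_7^s$. Thus $C\lesssim C_7\le E$
by Proposition~\ref{P:upper}, while $E\lesssim C$ by Theorem~\ref{T:main}.
\end{proof}

\end{document}
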